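\documentclass[12pt]{article}

\title{Wasserstein stability for Rips complexes\\ of length spaces and doubling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Hgr}{\operatorname{H}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\dgm}{\mathsf{dgm}}
\newcommand{\bars}{\mathsf{b}}
\newcommand{\bottle}{\mathrm{d_b}}
\newcommand{\gh}{\mathrm{d_{GH}}}
\newcommand{\wass}{\mathrm{W}}
\newcommand{\rips}{\operatorname{Rips}}
\newcommand{\Rips}{\operatorname{\mathbb{R}\mathrm{ips}}}
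\newcommand{\diam}{\operatorname{diam}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cBL}{\mathcal{BL}}
\newcommand{\cDL}{\mathcal{DL}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\maketitle

\begin{abstract}
Chazal, de Silva and Oudot proved that Vietoris--Rips persistence diagrams of totally bounded metric spaces are stable in the bottleneck distance. We strengthen this to the $p$-Wasserstein distances for finite-dimensional spaces, and find the critical value of~$p$. In homological degree~$k$ and box dimension~$d$ this value is $(k+1)d$. It falls to exactly $kd$ for doubling spaces, and also for subsets of length spaces. For subsets of doubling length spaces and $k\ge2$ it is at most $kd-1$, with equality if $k=2$ or $d\ge k$. Wherever we determine the critical value, we also determine the optimal H\"older exponent.
\end{abstract}

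\section{Introduction}

Persistence diagrams are used to compare shapes that are known only approximately, so one needs to know how much a diagram changes when the underlying metric space is perturbed. For a metric space $X$, let $\rips(X,a)$ be the simplicial complex of finite subsets of diameter at most~$a$. Let $\dgm_k(X)$ be the degree-$k$ persistence diagram of the filtration $\Rips(X)=(\rips(X,a))_a$. Chazal, de~Silva and Oudot \cite[Theorem~5.2]{CdSO} showed that
\begin{equation}\tag{*}
\bottle(\dgm_k(X),\dgm_k(Y))\le 2\,\gh(X,Y)
\end{equation}
for all totally bounded $X$ and~$Y$, where $\bottle$ is the bottleneck distance and $\gh$ is the Gromov--Hausdorff distance.

The constant $2$ is optimal. However, (*) controls only the largest displacement of a point of the diagram, and says nothing about how many points move. The Wasserstein distance $\wass_p$ takes the $\ell^p$ norm of all the displacements. Cohen-Steiner, Edelsbrunner, Harer and Mileyko~\cite{CEHM} proved H\"older stability in $\wass_p$ for sublevel sets of Lipschitz functions. Their theorem covers ambient \v{C}ech filtrations in $\mathbf{R}^d$ for $p>d$, in every degree, and Arnal, Cohen-Steiner and Divol~\cite{ACD} refined it for samples of submanifolds. Skraba and Turner~\cite{ST} treat Rips filtrations of finite point clouds, with constants that in general depend on the number of points.

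For Rips filtrations of general spaces, the closest work is that of Schweinhart~\cite{Sch} on total persistence, which follows the treatment of degree zero in~\cite{KLS}. His counting argument shows that a space of box dimension~$d$ has finite total $p$-persistence in degree~$k$ when $p>(k+1)d$. He proves that this is sharp for $k=d=1$, and that $p>d$ suffices for $k=1$ in euclidean space. Goff~\cite{Goff} bounds the $k$th Betti number of a Rips complex on $n$ points of a fixed euclidean space by $O(n^k)$, and by $o(n^k)$ when $k\ge2$.

Here we prove inequalities of the form
\begin{equation}\tag{**}
\wass_p(\dgm_k(X),\dgm_k(Y))\le 2\Big(\frac{Cp}{p-\theta}\Big)^{1/p}\gh(X,Y)^{1-\theta/p}
\qquad(p>\theta),
\end{equation}
which give back (*) as $p\to\infty$, and we look for the best~$\theta$. For $k\ge1$ and $d>1$ the values are as follows; the classes are defined in Section~\ref{sec:diagrams}.
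\begin{equation}\label{eq:table}
\begin{array}{ll|c}
&\text{class}&\theta\\ \hline
\cB&\text{spaces with covering numbers $O(\e^{-d})$}&(k+1)d\\
\cD&\text{doubling spaces of dimension $d$}&kd\\
\cBL&\text{subsets of length spaces in $\cB$}&kd\\
\cDL&\text{subsets of length spaces in $\cD$}&\max(d,\,kd-1)
\end{array}
\end{equation}
The upper bound in the first row follows from \cite{CEHM,Sch}, and that in the second is a filtered form of Goff's argument. What is new is the following.
\begin{itemize}
\item We reduce the counting of bars to degree one, and give two ways of counting there --- Section~\ref{sec:flag}.
\item We prove the upper bounds in the last two rows. For $\cBL$, and for $\cD$ with $k=1$, a logarithm appears, so that (**) holds with any number larger than $\theta$ in its place --- Section~\ref{sec:stability}.
\item We show that neither the threshold $\theta$ nor the exponent $1-\theta/p$ can be improved. In the last row this requires $k\le2$ or $d\ge k$. For $k\ge3$ the examples in the last two rows can be taken to be geodesic spaces themselves --- Section~\ref{sec:sharp}.
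\end{itemize}
The last row is not settled for $k\ge3$ and $d<k$. If $d\ge2$ we show that the threshold there lies between $kd-2$ and $kd-1$. We do not treat the endpoint $p=\theta$, or \v{C}ech filtrations.

\begin{remark}
Why do paths help? In a general space, $n$ points can span about $n^2$ unrelated edges. In a length space each edge is carried by a path, and the paths must share the available room. When two paths meet, their ends can be exchanged, and this creates relations in homology.
\end{remark}

\section{Diagrams, matchings and dimension}
\label{sec:diagrams}

We use the language of persistence modules from~\cite{CdSGO}. Homology has coefficients in an arbitrary field~$\kk$. The degree $k\ge1$ and the real number $d>1$ are fixed throughout.

We refer to the off-diagonal points of a diagram as bars. The \textbf{lifetime} of a bar is its death time minus its birth time. Let $n_k(X,\e)$ be the number of bars of $\dgm_k(X)$ with lifetime greater than~$\e$. All births and deaths lie in $[0,\diam X]$.

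In a partial matching of two diagrams, the \textbf{cost} of a matched pair is the $\ell^\infty$ distance between its points, and the cost of an unmatched bar is half its lifetime. A $\delta$-matching has all costs at most~$\delta$. For $1\le p<\infty$, the distance $\wass_p$ is the infimum over matchings of the $\ell^p$ norm of the costs.

\begin{theorem}[\cite{CdSO,CdSGO}]\label{thm:known}
Let $X,Y$ be totally bounded. The modules $\Hgr_k(\Rips(X))$ and $\Hgr_k(\Rips(Y))$ are q-tame, and they are $\delta$-interleaved for every $\delta>2\gh(X,Y)$. The diagrams of any two $\delta$-interleaved q-tame modules admit a $\delta$-matching. \qed
\end{theorem}

In particular, suppose $\Hgr_k(\Rips(X))$ is $\delta$-interleaved with the homology of a finite filtered complex. Then the bars of $X$ with lifetime greater than $2\delta$ inject into the bars of that complex, and births change by at most~$\delta$.

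The passage from counting to Wasserstein stability follows the idea of~\cite{CEHM}.

\begin{proposition}\label{prop:interpolate}
Let $X,Y$ be totally bounded, with $n_k(X,\e)$ and $n_k(Y,\e)$ at most $K\e^{-\theta}$ for all $\e>0$. Then \textup{(**)} holds with $C=2K$.
\end{proposition}

\begin{proof}
Take a $\delta$-matching, where $\delta>2\gh(X,Y)$. Break every pair whose cost exceeds half the lifetime of each of its members. The result is still a $\delta$-matching, and each cost greater than $\eta$ now involves a bar of lifetime greater than $2\eta$. There are at most $2K\eta^{-\theta}$ such costs, so
\[
\wass_p^p\le\int_0^\delta p\,\eta^{p-1}\cdot2K\eta^{-\theta}\,d\eta=\frac{2Kp}{p-\theta}\,\delta^{p-\theta}.
\]
Let $\delta$ decrease to $2\gh(X,Y)$.
\end{proof}

\begin{definition}
Fix $A\ge1$. The class $\cB$ consists of the spaces of diameter at most~$1$ that can be covered by $A\eta^{-d}$ balls of radius~$\eta$, for all $0<\eta\le1$. A space is \textbf{$d$-doubling} with constant~$A$ if each ball of radius $R$ can be covered by $A(R/\eta)^d$ balls of radius~$\eta$, for all $0<\eta\le R$. The class $\cD$ consists of the spaces of this kind with diameter at most~$1$. The classes $\cBL$ and $\cDL$ consist of the nonempty subsets, with the restricted metric, of length spaces belonging to $\cB$ and $\cD$ respectively.
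\end{definition}

Each class is preserved when the metric is multiplied by a factor less than~$1$. After enlarging~$A$, the class $\cDL$ is contained in the other three. In a $d$-doubling space, a ball of radius $R\ge\eta$ contains $O((R/\eta)^d)$ points at mutual distances at least~$\eta$.

\begin{example}\label{ex:ricci}
By the Bishop--Gromov inequality, closed Riemannian $d$-manifolds with diameter at most~$1$ and a common lower bound on Ricci curvature are $d$-doubling with a common constant. So these manifolds and all their subsets lie in $\cDL$. The same is true of the subsets of diameter at most~$1$ of any $d$-dimensional normed space.
\end{example}

\section{Flag filtrations}
\label{sec:flag}

A \textbf{flag filtration} $\Kk=(K_a)$ is a finite filtered complex in which every $K_a$ is a flag complex. Vertices may enter at different times. Let $\bars_j(\Kk)$ be the number of bars of $\Hgr_j(\Kk)$, including infinite ones.

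After reindexing by the critical values, the persistence modules in this section are finitely generated graded $\kk[t]$-modules, and the number of bars is the least number of generators. Since $\kk[t]$ is a principal ideal domain, this number does not increase on passing to a submodule or a quotient, and it is subadditive in exact sequences.

\subsection{Reduction to degree one}

Order the vertices of $\Kk$. For a set $\tau$ of vertices, let $K^\tau_a$ be the full subcomplex of $K_a$ on those $x$ that precede every vertex of~$\tau$ and satisfy $\tau\cup\{x\}\in K_a$. These complexes form a flag filtration $\Kk^\tau$, and $\Kk^\emptyset=\Kk$. The next lemma is a filtered version of the induction in~\cite{Goff}.

\begin{lemma}\label{lem:links}
$\bars_k(\Kk)\le\sum_{|\tau|=k-1}\bars_1(\Kk^\tau)$.
\end{lemma}

\begin{proof}
Let $k\ge2$. Write $\Kk_{<y}$ and $\Kk_{\le y}$ for the full subfiltrations on the indicated vertices. Adding $y$ attaches a cone over its link, so the sequence
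\[
\Hgr_k(\Kk_{<y})\to\Hgr_k(\Kk_{\le y})\to\Hgr_{k-1}(\Kk^{\{y\}})
\]
is exact. Hence $\bars_k(\Kk)\le\sum_y\bars_{k-1}(\Kk^{\{y\}})$. Now use induction on~$k$.
\end{proof}

\subsection{Two bounds in degree one}

The first bound uses the fact that a cover by connected sets induces a surjection on~$\Hgr_1$; compare~\cite{DMW}.

\begin{lemma}[connected regions]\label{lem:regions}
Let $H$ be a graph with $m$ edges. Suppose that each vertex $x$ of $K_a$ is assigned a nonempty connected subgraph $U_x(a)\subseteq H$, increasing with~$a$, and that $xz$ is an edge of $K_a$ exactly when $U_x(a)$ meets $U_z(a)$. Then $\bars_1(\Kk)\le m$.
\end{lemma}

\begin{proof}
Let $U(a)$ be the union of the graphs $U_x(a)$. For each vertex $v$ of $U(a)$, the set $\{x:v\in U_x(a)\}$ is a simplex of $K_a$; choose a vertex $c(v)$ in it. Send an oriented edge $uv$ of $U_x(a)$ to $[c(u),x]+[x,c(v)]$, where $[x,x]=0$. Modulo boundaries this chain does not depend on~$x$, and the image of a cycle does not depend on~$c$. We obtain maps $\Hgr_1(U(a))\to\Hgr_1(K_a)$ that commute with increasing~$a$.

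These maps are onto. Given a closed edge path $(x_i)$ in $K_a$, choose vertices $v_i\in U_{x_i}(a)\cap U_{x_{i+1}}(a)$, and join $v_{i-1}$ to $v_i$ inside $U_{x_i}(a)$. The resulting cycle maps to $\sum_i\big([x_i,c(v_i)]+[c(v_i),x_{i+1}]\big)$, which is homologous to $\sum_i[x_i,x_{i+1}]$.

Finally, the spaces $\Hgr_1(U(a))$ increase inside $\Hgr_1(H)$, so they form a module with at most $m$ generators.
\end{proof}

\begin{lemma}[labelled edges]\label{lem:labels}
Let the vertices of $\Kk$ be partitioned into clusters, so that in every $K_a$ the vertices present from each cluster span a simplex. Give a label to each edge between different clusters, using different labels for different pairs of clusters. Suppose that whenever edges $xz$ and $x'z'$ of $K_a$ have the same label, with $x,x'$ in the same cluster, at least one of $xz'$, $x'z$ lies in $K_a$. Then $\bars_1(\Kk)$ is at most the number of labels used.
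\end{lemma}

\begin{proof}
Let $\Delta_a$ be the disjoint union of the cluster simplices. Then $\Hgr_1(K_a)$ injects into $\Hgr_1(K_a,\Delta_a)$, which is spanned by the edges between clusters. If $xz$, $x'z'$ and $xz'$ are edges, the possibly degenerate triangles $xzz'$ and $xx'z'$ give $[x,z]=[x,z']=[x',z']$ in this group. The case of $x'z$ is symmetric. So the relative module is generated by one earliest edge of each label.
\end{proof}

The hypotheses of both lemmas pass from $\Kk$ to each $\Kk^\tau$.

\section{Wasserstein stability}
\label{sec:stability}

In this section $0<\e\le1$, distances are written $|xz|$, and implied constants depend only on $k,d,A$.

\subsection{Long bars in length spaces}

We approximate the Rips filtration by connected regions in a sparse graph. The graph is a spanner, obtained by the girth argument of~\cite{ADDJS}. It is used only to connect the regions; their radii are measured in the original metric.

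\begin{proposition}\label{prop:length}
If $X\in\cBL$ then $n_k(X,\e)=O\big(\e^{-kd}\log^d(2/\e)\big)$.
\end{proposition}

\begin{proof}
Let $X\subseteq Z$, where $Z\in\cB$ is a length space. Put $\eta=\e/\log_2(2/\e)$. Let $V$ be the set of centres of a cover of $Z$ by $N\le A\eta^{-d}$ balls of radius~$\eta$, and let $G$ be the graph joining points of $V$ at distance at most $3\eta$.

Put $r=1+\lceil\log_2N\rceil$, and let $H$ be a maximal spanning subgraph of $G$ with no cycle of length at most $2r$. A subgraph of $H$ with minimum degree at least~$3$ would have more than $2^r>N$ vertices. Hence $H$ has at most $2N$ edges. By maximality, the ends of any edge of $G$ are joined by a path in $H$ with at most $2r$ edges. Set $\rho=(6r+2)\eta=O(\e)$.

Let $S$ be a maximal subset of $X$ with mutual distances greater than $2\e$. Then $|S|\le A\e^{-d}$ and $\gh(X,S)\le2\e$. For $x\in S$ choose $v_x\in V$ within $\eta$ of~$x$. For $a\ge0$, let $U_x(a)$ be the component of $v_x$ in the subgraph of $H$ induced on $\{v:|xv|\le a/2+\rho\}$. Let $\Kk$ be the flag filtration on $S$ defined by intersections of these regions. We claim that
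\[
\rips(S,a)\subseteq K_a\subseteq\rips(S,a+2\rho).
\]
The second inclusion is the triangle inequality. For the first, let $|xz|\le a$. Take a path from $x$ to $z$ of length less than $a+2\eta$, and a point $v\in V$ within $\eta$ of its midpoint. Sampling the first half of the path in steps of at most $\eta$ gives a walk in $G$ from $v_x$ to $v$ that stays within $a/2+2\eta$ of~$x$. Replacing its edges by short paths in $H$ gives a walk within $a/2+\rho$ of~$x$. So $v\in U_x(a)$, and likewise $v\in U_z(a)$.

Thus $\Hgr_k(\Rips(X))$ and $\Hgr_k(\Kk)$ are $O(\e)$-interleaved. By Lemmas \ref{lem:links} and~\ref{lem:regions}, there is a constant $C\ge1$ such that $n_k(X,C\e)\le\bars_k(\Kk)\le2N|S|^{k-1}$. Replace $\e$ by $\e/C$.
\end{proof}

\subsection{Long bars in doubling spaces}

In a doubling space we count the bars born at each dyadic scale separately. If the space lies in a doubling length space, all paths leaving a cluster cross a sphere of dimension $d-1$. The crossing points serve as labels.

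\begin{proposition}\label{prop:doubling}
If $X\in\cD$ then $n_k(X,\e)=O(\e^{-kd})$ for $k\ge2$, and $n_1(X,\e)=O(\e^{-d}\log(2/\e))$. If $X\in\cDL$ then $n_k(X,\e)=O(\e^{-\max(d,\,kd-1)})$.
\end{proposition}

\begin{proof}
Let $S$ be a maximal subset of $X$ with mutual distances greater than~$\e$, and put $\delta=5\e$. It suffices to count the bars of lifetime greater than $2\delta$. Those born before $2\delta$ inject into the bars of $\Rips(S)$ born before $3\delta$. Their number is at most the number of $k$-simplices of $\rips(S,3\delta)$, which is $O(\e^{-d})$.

Now fix $R=2^j\delta\le1$, with $j\ge0$, and consider births in $[2R,4R)$. Choose as centres a maximal subset of $S$ with mutual distances greater than $R/10$. Form clusters by assigning each point of $S$ to a nearest centre, and order the clusters. We will define edge lengths $\varphi$ on $S$ with
\begin{equation}\label{eq:phi}
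|xz|\le\varphi(x,z)\le|xz|+2\e,
\end{equation}
and $\varphi(x,z)=|xz|$ inside each cluster. Let $\Kk$ be the flag filtration of~$\varphi$, altered to be empty before time $R$ and constant after time $5R$. The unaltered filtration is $\delta$-interleaved with $\Rips(X)$ in homology, so there are at most $\bars_k(\Kk)$ bars to count. We will also give labels satisfying Lemma~\ref{lem:labels}, with $O((R/\e)^e)$ labels for each pair of clusters $P<P'$. Here $e=d$ for $\cD$ and $e=d-1$ for $\cDL$.

For $\cD$, take $\varphi(x,z)=|xz|$ and label each edge by its endpoint in~$P$.

For $\cDL$, let $Z$ be the ambient length space and $c$ the centre of~$P$. Cover the ball of radius $R$ about $c$ in $Z$ by $O((R/\e)^d)$ balls of radius~$\e$. Each of these meets the sphere $\{w:|cw|=t\}$ only for $t$ in an interval of length $2\e$. So for some $t\in[R/10,2R/5]$ the sphere meets only $O((R/\e)^{d-1})$ of them. Let $M_P$ be the set of their centres.

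If the centres of $P$ and $P'$ are within $R/2$, take $\varphi(x,z)=|xz|$ and use one label; all these edges are present at time~$R$. Otherwise, for $x\in P$ and $z\in P'$, put
\[
\varphi(x,z)=\min_{w\in M_P}\big(|xw|+|wz|\big),
\]
and label $xz$ by a minimising~$w$. Every path from $x$ to $z$ crosses the chosen sphere, which gives~\eqref{eq:phi}. If $xz$ and $x'z'$ have the same label, then
\[
\varphi(x,z')+\varphi(x',z)\le\varphi(x,z)+\varphi(x',z'),
\]
so the hypothesis of Lemma~\ref{lem:labels} holds.

Edges of $\Kk$ have length at most $5R$, and so they join $O(R^{-d})$ pairs of clusters. For $k\ge2$, there are $O(\e^{-d}(R/\e)^{(k-2)d})$ sets $\tau$ of size $k-1$ with $\Kk^\tau$ nonempty, and each $\Kk^\tau$ meets $O(1)$ clusters. For every $k\ge1$, Lemmas \ref{lem:links} and~\ref{lem:labels} therefore give
\[
\bars_k(\Kk)=O\big(R^{-d}(R/\e)^{(k-1)d+e}\big).
\]
Sum over the dyadic values of~$R$. For $k\ge2$ the largest scale dominates, giving $O(\e^{-(k-1)d-e})$. For $k=1$ and $e=d-1$ the smallest scale dominates, giving $O(\e^{-d})$. For $k=1$ and $e=d$ each scale contributes $O(\e^{-d})$.
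\end{proof}

\subsection{The stability theorem}

\begin{theorem}\label{thm:main}
Let $X,Y$ belong to one of the classes $\cB,\cD,\cBL,\cDL$, and let $\theta$ be given by~\eqref{eq:table}. For $\cBL$, and for $\cD$ with $k=1$, let $\theta$ instead be any larger number. Then, for all $p>\theta$,
\[
\wass_p(\dgm_k(X),\dgm_k(Y))\le 2\Big(\frac{Cp}{p-\theta}\Big)^{1/p}\gh(X,Y)^{1-\theta/p},
\]
where $C$ depends only on $k,d,A,\theta$.
\end{theorem}

\begin{proof}
A space in $\cB$ is within $\e$ of a subset with at most $A\e^{-d}$ points, and such a subset spans $O(\e^{-(k+1)d})$ simplices of dimension~$k$. Hence $n_k(X,\e)=O(\e^{-(k+1)d})$. The other classes are covered by Propositions \ref{prop:length} and~\ref{prop:doubling}. Apply Proposition~\ref{prop:interpolate}.
\end{proof}

In particular, the inequality holds with $\theta=\max(d,kd-1)$ for the manifolds of Example~\ref{ex:ricci} and all samples from them, whatever the number of sample points.

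\section{Spaces with many long bars}
\label{sec:sharp}

The rest of the paper proves the following converse.

\begin{theorem}\label{thm:sharp}
Consider one of the four classes, with $\theta$ given by~\eqref{eq:table}. For $\cDL$, assume that $k\le2$ or $d\ge k$.
\begin{enumerate}
\item[(i)] If $1\le p<\theta$ then, for suitable~$A$, the map $\dgm_k$ from the class with $\gh$ to diagrams with $\wass_p$ is discontinuous at the one-point space.
\item[(ii)] If $p\ge\theta$ and $\gamma>1-\theta/p$ then, for suitable~$A$, no inequality $\wass_p\le C\,\gh^\gamma$ holds on the class.
\end{enumerate}
For $\cDL$ with $2\le d<k$, conclusion \textup{(i)} holds when $1\le p\le kd-2$. For $k\ge3$, these statements about $\cBL$ and $\cDL$ remain true when the class is restricted to its geodesic spaces.
\end{theorem}

We say that a bar has \textbf{type} $(a,\e)$ if it is born at $a$ and has lifetime at least~$\e$. Suppose that a linear map of rank $\nu$ is defined on the $k$-cycles of $\rips(X,a)$. Suppose it vanishes on the cycles present at any smaller scale, and on those that bound at any scale less than $a+\e$. Since ranks of persistence maps count bars, $X$ then has at least $\nu$ bars of type $(a,\e)$. Our main examples are detected in this way.

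\subsection{Rigid simplices}

\begin{lemma}\label{lem:cycles}
Let $K$ be a flag complex whose $n$ vertices are partitioned into $k+1$ simplices. Let $\cT$ be the set of $k$-simplices with one vertex in each part. The map from $k$-cycles to $\kk^{\cT}$ that reads off coefficients has rank at least $|\cT|-(k+1)n^{k-1}$.
\end{lemma}

\begin{proof}
Let $K'$ consist of the simplices that miss some part. A chain supported on $\cT$ has its boundary in $K'$. If that boundary bounds in $K'$, the chain extends to a cycle with the same coefficients on~$\cT$. So it suffices to show that $C_{k-1}(K')/\partial C_k(K')$ has dimension at most $(k+1)n^{k-1}$.

Order the parts and the vertices. For a $(k-1)$-simplex~$\sigma$, let $P$ be the first part it meets, and let $u$ be the first vertex of $P$ adjacent to all of $\sigma\setminus P$. Call $\sigma$ reduced if $u\in\sigma$. A reduced simplex is determined by $P$ and $\sigma\setminus\{u\}$, so there are at most $(k+1)n^{k-1}$ of them. If $\sigma$ is not reduced, then $\sigma\cup\{u\}\in K'$. Its boundary expresses $\sigma$ in terms of reduced simplices and simplices with more vertices in~$P$. By induction, the reduced simplices span the quotient.
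\end{proof}

We need $\cT$ to be large and to consist of maximal simplices. The required graphs are a special case of a theorem of Gowers and Janzer~\cite{GJ}. We include a short proof in the manner of Behrend~\cite{Beh}. A related link between second Betti numbers and Ruzsa--Szemer\'edi graphs appears in Goff's study of quasi-Rips complexes~\cite{Goff}.

\begin{lemma}[\cite{GJ}]\label{lem:GJ}
Fix $j\ge2$ and let $q\to\infty$. There is a $j$-partite graph with parts of size $q$ that has $q^{j-1-o(1)}$ cliques of size~$j$, no two of which share $j-1$ vertices.
\end{lemma}

\begin{proof}
Fix $D$, and take $M$ maximal with $(2M+1)^D\le q$. At least $(M/j)^{D(j-1)}$ tuples of $j$ integer vectors in $[-M,M]^D$ have sum zero. They have at most $(2DM^2+1)^{j^2}$ Gram matrices; let $(c_{st})$ be the most frequent. Let part $s$ consist of the integer vectors in the box with squared length $c_{ss}$, padded with isolated vertices. Join vectors in parts $s$ and $t$ when their inner product is $c_{st}$.

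The sum of any clique of size $j$ has squared length $\sum c_{st}=0$, so $j-1$ of its vertices determine the last. The number of these cliques is at least a constant times $q^{j-1-2j^2/D}$, and $D$ is arbitrary.
\end{proof}

A \textbf{design} is a list $I_1,\dots,I_N$ of subsets of $\{0,\dots,k\}$, each with at least two elements. It is \textbf{full} if every $I_\ell$ is the whole set. Let $\alpha_i$ count the members containing~$i$, and $\beta_{ij}$ those containing both $i$ and~$j$.

Fix an alphabet $Q$ of size~$q$. For each $\ell$ take a graph $G_\ell$ from Lemma~\ref{lem:GJ}, whose parts are copies of $Q$ indexed by~$I_\ell$. Let $X_i\cong Q^{\alpha_i}$ be the set of words $x=(x^\ell)_{\ell\,:\,i\in I_\ell}$, and regard the $X_i$ as disjoint. Call $x\in X_i$ and $y\in X_j$ \textbf{compatible} if $x^\ell$ and $y^\ell$ are adjacent in $G_\ell$ whenever $i,j\in I_\ell$. A \textbf{frame} is a pairwise compatible tuple in $X_0\times\dots\times X_k$. No two frames share $k$ entries, and the number of frames is
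\[
F=q^{\sum_\ell(|I_\ell|-1)-o(1)}.
\]

\begin{lemma}\label{lem:frames}
Give $X=\bigcup X_i$ a metric in which each $X_i$ has diameter at most~$a$. Suppose points of different $X_i$ are at distance $a$ if compatible, and at least $a+\e$ otherwise. Then $X$ has at least $F-(k+1)|X|^{k-1}$ bars of type $(a,\e)$.
\end{lemma}

\begin{proof}
The frames enter at time~$a$. They are maximal simplices at all scales in $[a,a+\e)$, because an extra vertex would give two frames sharing $k$ entries. So the map of Lemma~\ref{lem:cycles} vanishes on earlier cycles and on boundaries at these scales.
\end{proof}

We use two kinds of ultrametric $d_Q$ on the alphabet, and write $\e$ for the least nonzero distance. In the \textbf{discrete alphabet} all nonzero distances equal $\e=1$. The \textbf{Cantor alphabet} depends on a fixed integer $L\ge1$: it is $Q=\{0,1\}^m$, with $d_Q=2^{-L(j-1)}$ for words that first differ in digit~$j$. Then $q=2\e^{-1/L}$, and a subset of diameter at most $R$ splits into at most $2(R/\eta)^{1/L}$ sets of diameter at most $\eta\le R$. In both cases all distances are multiples of~$\e$, and $\diam Q=1$.

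From now on $q\to\infty$. Implied constants may depend on $k$, $d$, $L$ and the design, but not on~$q$.

\subsection{Realising compatibility by paths}

Joining each compatible pair by a separate edge would take too much room. Instead we pass from $x$ to $y$ by changing one letter at a time, as in the product constructions used for spanner lower bounds~\cite{AB}.

Let $T$ be the tree obtained from $Q\times[0,1]$ with the pseudometric
\[
d_T([u,t],[u',t'])=2\max\{t,t',d_Q(u,u')\}-t-t'.
\]
We call $t$ the height. Height $0$ is a copy of~$Q$, and height $1$ is a single root. Moving upwards gradually forgets a letter.

Let $\Gamma$ be the complete metric graph on $\{0,\dots,k\}$, with edges of length $a=2N+50$. Orient its edges, cyclically if $k=2$. On each edge, the \textbf{$\ell$th mark} is the point at distance $2\ell$ from the initial vertex. A \textbf{grid point} is a point whose distance from the vertices is a multiple of~$\e$.

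A \textbf{register} is a pair $(i,\ell)$ with $i\in I_\ell$. Its height is the following $1$-Lipschitz function $t_{i,\ell}:\Gamma\to[0,1]$. Take the union of the vertex $i$ and the segments from $i$ to the $\ell$th marks of the edges $ij$ with $j\in I_\ell$. Then $t_{i,\ell}$ is the distance to this set, truncated at~$1$.

We work in the product of $\Gamma$ with one copy of $T$ for each register, using the maximum metric, and write $\pi$ for the projection to~$\Gamma$. Place $x\in X_i$ over the vertex~$i$, with $[x^\ell,0]$ in each register $(i,\ell)$ and the root in all others. The \textbf{track} of a compatible pair $x\in X_i$, $y\in X_j$ has one point over each grid point $g$ of the edge $ij$. This point has $[x^\ell,t_{i,\ell}(g)]$ in each register $(i,\ell)$, has $[y^\ell,t_{j,\ell}(g)]$ in each register $(j,\ell)$, and has the root in all others.

Let $V$ be the union of the sets $X_i$ and all the tracks, with the restricted metric~$d_V$. Distinct points of $V$ are at distance at least~$\e$, and each fibre of $\pi$ has diameter at most~$2$. Consecutive points of a track are at distance exactly~$\e$; join them by a \textbf{track edge} of length~$\e$.

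An \textbf{extension} of this graph is a connected finite metric graph $Z$ obtained by adding vertices and \textbf{slack edges}, subject to three conditions. The map $\pi$ is extended to send the new vertices to grid points. Each slack edge $uv$ has length at least $d_\Gamma(\pi u,\pi v)+\e$. Each $X_i$ has diameter at most $a$ in the path metric~$d_Z$.

\begin{lemma}\label{lem:tracks}
Let $u,v$ be vertices of an extension with $d_\Gamma(\pi u,\pi v)=a$. Either $d_Z(u,v)\ge a+\e$, or $d_Z(u,v)=a$ and they are joined by a path of track edges on which $\pi$ is an isometry. For $u\in X_i$ and $v\in X_j$, the second case occurs exactly when they are compatible, and the path is then their track.
\end{lemma}

\begin{proof}
A path using a slack edge has length at least $a+\e$. Any other edge path has length at least $a$ and divisible by~$\e$. This proves the first claim.

Suppose a path of the second kind runs from $x\in X_i$ to $y\in X_j$. Along it the register $(i,\ell)$ only moves upwards in~$T$, so over $g$ it holds $[x^\ell,t_{i,\ell}(g)]$. The same holds for $y$, reading backwards. If $i,j\in I_\ell$, the point over the $\ell$th mark holds both $x^\ell$ and $y^\ell$ at height zero. That point lies on some track, so these letters are adjacent in~$G_\ell$. Thus $x,y$ are compatible and the path is their track. The converse is clear.
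\end{proof}

So Lemma~\ref{lem:frames} applies to the subset $\bigcup X_i$ of any extension.

\subsection{Doubling extensions}

\begin{lemma}\label{lem:V}
Use the Cantor alphabet, and suppose that $\alpha_i<dL$ and $\beta_{ij}+1<(d-1)L$ for all $i\ne j$. Then $V$ is $d$-doubling with a constant independent of~$q$.
\end{lemma}

\begin{proof}
Choose $d'<d$ for which the same inequalities hold. Consider a ball of radius~$R$ and let $\eta\le R$. Since $\diam V=O(1)$, we may assume $R=O(1)$ and $\eta\le1$. Put $u=R/\eta$. It suffices to cover the ball by $O(u^d)$ sets of diameter $O(\eta)$.

Cut $\Gamma$ into segments of length between $\eta/2$ and~$\eta$. The projection of the ball meets $O(u)$ of them. Fix one, and consider a register with height $t$ at its midpoint. In the part of the ball over the segment, the heights of this register are within $\eta$ of~$t$, and its letters lie in a set of $d_Q$-diameter at most $t+2R$. Letters within $\max(t,\eta)$ of each other give points of $T$ within $4\eta$. So the values of the register are covered by
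\[
O\big((1+R/\max(t,\eta))^{1/L}\big)
\]
sets of diameter at most $4\eta$. This is $O(1)$ when $t=1$, and always $O(u^{1/L})$.

Let the midpoint lie on the edge $ij$, at distance $s$ from the nearer end~$i$. If $s\ge1$, at most $\beta_{ij}+1$ registers have height less than~$1$, so $O(u^{d'-1})$ sets suffice over the segment. If $s<1$, then $\beta_{ij}$ registers have height~$0$, another $\alpha_i-\beta_{ij}$ have height~$s$, and the rest have height~$1$. With $v=1+R/\max(s,\eta)\le2u$, the number of sets is
\[
O\big(u^{\beta_{ij}/L}\,v^{d'-\beta_{ij}/L}\big)=O(u^{d'-1}v).
\]
The sum of $v$ over these segments is $O(u\log 2u)$. The total is $O(u^{d'}\log2u)=O(u^d)$.
\end{proof}

To turn $V$ into a length space we use a weighted form of the hyperbolic filling~\cite{BP}.

\begin{lemma}\label{lem:filling}
Let $V$ be any finite $d$-doubling space with at least two points, whose nonzero distances are at least~$\e$. Let $E$ be a set of pairs at distance~$\e$. There is a connected finite metric graph $Z$ that contains $V$ among its vertices and $E$ as edges of length~$\e$, and a retraction $f$ from its vertex set onto~$V$, such that:
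\begin{enumerate}
\item[(a)] every other edge $uv$ has length at least $\max\{4\e,\,d_V(fu,fv)+\e\}$;
\item[(b)] $d_Z\le24\,d_V$ on $V$, and $\diam Z=O(\diam V)$;
\item[(c)] $Z$ is $d$-doubling, with a constant depending only on $d$ and the constant of~$V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ run through $\e,2\e,4\e,\dots$, stopping at the first value that is at least $\diam V$. Let $V_r$ be a maximal subset with mutual distances at least~$r$, so $V_\e=V$. The vertices of $Z$ are the pairs $(v,r)$ with $v\in V_r$. Identify $(v,\e)$ with~$v$, and put $f(v,r)=v$. In addition to~$E$, join distinct vertices $(v,r)$ and $(v',r')$ by an edge of length $4r$ when $r'\in\{r,2r\}$ and $d_V(v,v')\le3r$. This gives~(a).

By passing through nearest points in successive sets, we can go from $v\in V$ to its nearest point at level $r$ along a path of length less than $4r$. If $r$ is the least level with $r\ge d_V(u,v)$, the vertices reached from $u$ and $v$ are equal or adjacent. So $d_Z(u,v)\le12r$, and (b) follows.

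For (c), say that an edge of length $4r$ has level~$r$, and give the edges of $E$ level~$\e$. Vertex degrees are bounded, and adjacent edges have levels within a factor of two. Let $B$ be a ball of radius $R$ and let $\eta\le R$. If $B$ meets an edge of level greater than $4R$, it lies in that edge and its neighbours, and $O(R/\eta)$ balls of radius $\eta$ cover it.

Otherwise, since $f$ is $1$-Lipschitz, it sends the ends of all edges meeting $B$ into a ball of $V$ of radius $O(R)$. So $B$ meets $O((R/r)^d)$ edges of level~$r$. Since $d>1$, the edges with $r\ge\eta$ are covered by
\[
\sum_{r\ge\eta}O\big((R/r)^d\,r/\eta\big)=O((R/\eta)^d)
\]
balls of radius~$\eta$. Each remaining edge lies within $O(\eta)$ of the image under $f$ of one of its ends. By (b), these images are covered by $O((R/\eta)^d)$ sets of $d_Z$-diameter $O(\eta)$.
\end{proof}

Apply this to the space of Lemma~\ref{lem:V}, with $E$ the set of track edges, and extend $\pi$ as $\pi\circ f$. Each fibre of $V$ has $d_Z$-diameter at most $48<a$. We obtain a \textbf{doubling extension}, whose diameter and doubling constant are bounded independently of~$q$.

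\subsection{The examples}

Each example is understood to be shrunk by a fixed factor where necessary, so that the space, or its ambient length space, has diameter at most~$1$.

\begin{example}[the class $\cB$]\label{ex:B}
Take $k+1$ sets of $n=\lfloor\e^{-d}\rfloor$ points each. Put distance $2\e$ inside each set and $\e$ between different sets. The space lies in $\cB$. At scale $\e$ its Rips complex is a join of $k+1$ discrete sets, so it has $(n-1)^{k+1}$ bars of type $(\e,\e)$.
\end{example}

\begin{example}[the other classes, $k=1$]\label{ex:one}
Use the Cantor alphabet. Let $V$ be the product of $Q^{\lfloor dL\rfloor}$ with a four-point space whose nonzero distances equal~$\e$. Let $E$ form a square on each copy of the four points. Give $V$ the metric of the graph from Lemma~\ref{lem:filling}, and call the result $X\in\cDL$. At scale $\e$ the complex is a disjoint union of squares, and these are filled at $2\e$. So there are at least $\e^{-\lfloor dL\rfloor/L}$ bars equal to $(\e,2\e)$.
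\end{example}

\begin{example}[the class $\cD$, $k\ge2$]\label{ex:D}
Use the Cantor alphabet and the full design with $N=\lfloor dL\rfloor$. Give each $X_i$ the maximum metric. Put points of different $X_i$ at distance $1$ if compatible, and $1+\e$ otherwise. This is a metric because nonzero distances are at least~$\e$, and it is $d$-doubling with a bounded constant. Lemma~\ref{lem:frames} gives $\e^{-kN/L+o(1)}$ bars of type $(1,\e)$.
\end{example}

\begin{example}[the class $\cBL$, $k\ge2$]\label{ex:BL}
Use the discrete alphabet and a full design. A track edge is determined by its projection and at most $N+1$ letters. Form an extension $Z$ by adding, for each~$i$, one vertex over $i$ joined to all of $X_i$ by edges of length~$1$. Then $Z$ has $O(q^{N+1})$ unit edges and bounded diameter.

Multiply the metric by $\lambda=q^{-(N+1)/d}$. For $\eta\le\diam Z=O(\lambda)$, the graph is covered by $O(\lambda^{-d}(1+\lambda/\eta))=O(\eta^{-d})$ balls of radius~$\eta$, so it lies in $\cB$. By Lemma~\ref{lem:frames}, the subset $\bigcup X_i$ has $\lambda^{-kdN/(N+1)+o(1)}$ bars of lifetime at least~$\lambda$.
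\end{example}

In a doubling length space the sets $X_i$ may have dimension nearly~$d$, but the tracks have room for a cross-section of dimension only $d-1$. We therefore choose a design in which each word forgets different letters in different directions. The same pattern occurs in layered regenerating codes~\cite{Tian}.

\begin{example}[the class $\cDL$, $k\ge3$]\label{ex:DL}
Take weights $w_I\ge0$ on the subsets $I\subseteq\{0,\dots,k\}$ with $|I|\ge2$, such that for all $i\ne j$
\[
\sum_{I\ni i}w_I\le d,\qquad\sum_{I\ni i,j}w_I\le d-1,\qquad
\Theta:=\sum_Iw_I(|I|-1)>(k-1)d.
\]
Fix $\mu<1$ and let the design contain $\lfloor\mu Lw_I\rfloor$ copies of each~$I$. For large $L$, Lemma~\ref{lem:V} applies and there is a doubling extension. Its subset $X=\bigcup X_i$ has $O(\e^{-d})$ points. There are $\e^{-\Theta'+o(1)}$ frames, where $\Theta'$ is as close to $\Theta$ as we wish if $\mu$ is close to $1$ and $L$ is large. The error term in Lemma~\ref{lem:frames} is then negligible, and $X$ has $\e^{-\Theta'+o(1)}$ bars of type $(a,\e)$.

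If $d\ge k$, give weight $1$ to each set of size $k$ and weight $d-k$ to the whole set. The two sums equal $d$ and $d-1$, and
\[
\Theta=(k+1)(k-1)+k(d-k)=kd-1.
\]
If $2\le d<k$, give weight $2^{1-k}$ to every $I$, and additional weight $d-2$ to the whole set. The constraints hold, and $\Theta=kd-2+2^{1-k}$.
\end{example}

In degree two we can cover all $d>1$, by sliding each triangle around its three tracks.

\begin{example}[the class $\cDL$, $k=2$]\label{ex:two}
Use the full design with $N=\lceil(d-1)L\rceil-2$, where $L$ is large enough that $N\ge2$. Let $X$ be the whole of~$V$, with the metric of a doubling extension. Here $\Gamma$ is a circle of length $3a$. Fix one of the $a/\e$ equally spaced triples of grid points. The three fibres over it have diameter at most $a$ and at most $q^{N+1}$ points each.

Consider a triangle of $\rips(X,a)$ with a vertex in each fibre. By Lemma~\ref{lem:tracks}, its sides form a closed path of track edges going once around~$\Gamma$, and this path consists of the three tracks of a frame. Conversely, each frame gives such a triangle.

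Any two vertices of the triangle determine the frame $(x_0,x_1,x_2)$. Indeed, the three grid points are at a common distance $s$ from the initial vertices of their edges. The vertex over the edge from $i$ to $i+1$ holds $x_i^\ell$ at height zero if $s\le2\ell$, and holds $x_{i+1}^\ell$ at height zero if $s\ge2\ell$. So two vertices show two of the three letters for each~$\ell$.

These triangles are maximal simplices of $\rips(X,a')$ for $a\le a'<a+\e$. A grid point outside the triple is at distance at least $a+\e$ from one of its members. An extra vertex would therefore lie in one of the three fibres, and would give a second triangle with two of the same vertices.

Apply Lemma~\ref{lem:cycles} to each triple of fibres. Different triples are disjoint, so the ranks add. The number of bars of type $(a,\e)$ is at least
\[
(a/\e)\big(q^{2N-o(1)}-9q^{N+1}\big)=\e^{-1-2N/L+o(1)},
\]
and $1+2N/L\to2d-1$ as $L\to\infty$.
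\end{example}

\subsection{Geodesic examples}

For $k\ge3$ the bars survive when the finite set $\bigcup X_i$ is replaced by the whole graph. The reason is that frames are then strict local minima of the diameter.

\begin{proposition}\label{prop:geodesic}
Let $k\ge3$, let $Z$ be an extension, and put $X=\bigcup X_i$. The geodesic space $Z$ has at least $F-(k+1)|X|^{k-1}$ bars of type $(a,s)$, where $s=\e/(10k^2)$.
\end{proposition}

\begin{proof}
Extend $\pi$ to a $1$-Lipschitz map $Z\to\Gamma$ that is isometric on track edges and constant on the first and last $\e/2$ of each slack edge. Call these end portions flat. The length of any path is at least the distance between the projections of its ends, plus the length it spends in flat portions.

Fix a frame $(x_0,\dots,x_k)$, and let $w_i$ be at distance $t_i\le\e/4$ from~$x_i$. If $w_i$ is on a slack edge, any path leaving that edge from $w_i$ spends at least $t_i$ in a flat portion. It follows that
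\[
d_Z(w_i,w_j)\ge a+\sigma_{ij}t_i+\sigma_{ji}t_j,
\]
where $\sigma_{ij}=-1$ if $w_i$ is in the interior of a track edge over $ij$, and $\sigma_{ij}=1$ otherwise. For each $i$ at most one sign is negative. Hence
\begin{equation}\label{eq:strict}
\sum_{i<j}d_Z(w_i,w_j)\ge\binom{k+1}{2}a+(k-2)\sum_it_i.
\end{equation}

Let $\omega$ be the cochain on $\rips(Z,a+s)$ that equals $1$ on the oriented simplices $[w_0,\dots,w_k]$ of this form, and $0$ on all other simplices. By~\eqref{eq:strict}, it vanishes on simplices of diameter less than~$a$. We claim that it is a cocycle.

Let $\{w_0,\dots,w_k,w\}$ be a simplex with $[w_0,\dots,w_k]$ in the support of~$\omega$. By~\eqref{eq:strict}, each $t_j\le\binom{k+1}{2}s$, and so $d_Z(w,x_j)\le a+\e/10$ for all~$j$. Thus $\pi(w)$ is within $a+\e/10$ of every vertex of~$\Gamma$, which forces it to be within $\e/10$ of some vertex~$i$. For $j\ne i$, a shortest path from $w$ to $x_j$ then spends at most $\e/5$ in flat portions. Whether $w$ is on a track edge or a slack edge, it follows that $w$ is within $\e/5$ of a vertex $v$ of $Z$ with $\pi(v)=i$.

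Now $d_Z(v,x_j)<a+\e$ for all $j\ne i$. By Lemma~\ref{lem:tracks}, $v$ lies in $X_i$ and is compatible with these~$x_j$. Hence $v=x_i$. So exactly two faces of the simplex lie in the support, those omitting $w$ and~$w_i$, and their contributions cancel. This proves the claim.

On $\rips(X,a)$ the cocycle $\omega$ reads off the coefficient of the frame. Taking all frames together and using Lemma~\ref{lem:cycles} gives the result.
\end{proof}

\subsection{Optimality of the exponents}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\theta'<\theta$. Choose the parameters of the relevant example so that its exponent exceeds~$\theta'$; this fixes~$A$. After renaming the lower bound on lifetimes, we have a sequence $\e\to0$ and spaces $X$ in the class with $\nu\ge\e^{-\theta'}$ selected bars, all of one type $(a,\e)$. For $k\ge3$ in $\cBL$ or $\cDL$, Proposition~\ref{prop:geodesic} lets us take $X$ geodesic.

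(i) Take $\theta'>p$. Then $\wass_p(\dgm_k(X),\emptyset)\ge\frac12\e^{1-\theta'/p}\to\infty$. Shrink $X$ by a factor that tends to zero slowly enough. The spaces converge to a point, and their diagrams do not converge to the empty diagram. For $\cDL$ with $2\le d<k$, the same argument applies to the second choice of weights in Example~\ref{ex:DL}.

(ii) In Examples \ref{ex:B} and~\ref{ex:BL}, let $Y$ be a point. In Example~\ref{ex:one}, let $Y$ contain one vertex of each square, so that it has no bar born before $4\e$. In these cases $\gh(X,Y)=O(\e)$, and each selected bar costs at least $\e/2$ in any matching. An inequality $\wass_p\le C\,\gh^\gamma$ would give $\gamma\le1-\theta'/p$, which is false for $\theta'$ close to~$\theta$.

In the remaining examples $a$ is a positive constant, and $n_k(X,\e/2)=O(\e^{-\theta})$ by Proposition~\ref{prop:doubling}. Assume $\theta'>\theta-1$, and put
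\[
J=\lceil2n_k(X,\e/2)/\nu\rceil=O(\e^{\theta'-\theta}).
\]
The open intervals of length $\e$ centred at $a+j\e$, for $1\le j\le J$, are disjoint. So one of them contains the births of at most $\nu/2$ bars of lifetime greater than $\e/2$. For this~$j$, let $Y$ be $X$ shrunk by the factor $a/(a+j\e)$, which exceeds $1/2$ for small~$\e$.

A bar of $Y$ within $\e/5$ of a selected bar must be the rescaling of one of those at most $\nu/2$ bars. So at least $\nu/2$ selected bars cost $\e/5$ or more in any matching. Consequently
\[
\wass_p(\dgm_k(X),\dgm_k(Y))\ge\tfrac1{10}\,\e^{1-\theta'/p},
\qquad
\gh(X,Y)=O(J\e)=O(\e^{1+\theta'-\theta}).
\]
An inequality $\wass_p\le C\,\gh^\gamma$ would give $\gamma(1+\theta'-\theta)\le1-\theta'/p$. Again this is false for $\theta'$ close to~$\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A.~Abboud and G.~Bodwin. The 4/3 additive spanner exponent is tight. \emph{J. ACM} 64, 2017.

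\bibitem{ADDJS} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.} 9, 1993.

\bibitem{ACD} C.~Arnal, D.~Cohen-Steiner and V.~Divol. Wasserstein convergence of \v{C}ech persistence diagrams for samplings of submanifolds. arXiv:2406.14919.

\bibitem{Beh} F.~A.~Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Nat. Acad. Sci. USA} 32, 1946.

\bibitem{BP} M.~Bourdon and H.~Pajot. Cohomologie $\ell_p$ et espaces de Besov. \emph{J. Reine Angew. Math.} 558, 2003.

\bibitem{CdSGO} F.~Chazal, V.~de~Silva, M.~Glisse and S.~Oudot. \emph{The Structure and Stability of Persistence Modules}. Springer, 2016.

\bibitem{CdSO} F.~Chazal, V.~de~Silva and S.~Oudot. Persistence stability for geometric complexes. \emph{Geom. Dedicata} 173, 2014. arXiv:1207.3885.

\bibitem{CEHM} D.~Cohen-Steiner, H.~Edelsbrunner, J.~Harer and Y.~Mileyko. Lipschitz functions have $L_p$-stable persistence. \emph{Found. Comput. Math.} 10, 2010.

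\bibitem{DMW} T.~K.~Dey, F.~M\'emoli and Y.~Wang. Topological analysis of nerves, Reeb spaces, mappers, and multiscale mappers. \emph{Proc. Symposium on Computational Geometry}, 2017.

\bibitem{Goff} M.~Goff. Extremal Betti numbers of Vietoris--Rips complexes. \emph{Discrete Comput. Geom.} 46, 2011. arXiv:0910.0040.

\bibitem{GJ} W.~T.~Gowers and B.~Janzer. Generalizations of the Ruzsa--Szemer\'edi and rainbow Tur\'an problems for cliques. \emph{Combin. Probab. Comput.} 30, 2021.

\bibitem{KLS} G.~Kozma, Z.~Lotker and G.~Stupp. The minimal spanning tree and the upper box dimension. \emph{Proc. Amer. Math. Soc.} 134, 2006.

\bibitem{Sch} B.~Schweinhart. Persistent homology and the upper box dimension. \emph{Discrete Comput. Geom.} 65, 2021. arXiv:1802.00533.

\bibitem{ST} P.~Skraba and K.~Turner. Wasserstein stability for persistence diagrams. arXiv:2006.16824.

\bibitem{Tian} C.~Tian, B.~Sasidharan, V.~Aggarwal, V.~A.~Vaishampayan and P.~V.~Kumar. Layered exact-repair regenerating codes via embedded error correction and block designs. \emph{IEEE Trans. Inform. Theory} 61, 2015.

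\end{thebibliography}

\end{document}
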